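\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A sharp blow up criterion for the Swift-Hohenberg equation]{A sharp criterion for the finite space blow up of the solutions of the Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast $f$ must grow for the unbounded solutions of $w''''+kw''+f(w)=0$ to blow up in finite space, for every real $k$. A Keller-Osserman condition is sufficient, with no monotonicity or upper bound on $f$, and it is necessary if $f$ is odd and nondecreasing. For asymmetric $f$ we give a necessary and sufficient condition when $f(t)/t$ is monotone at infinity, and we show that no criterion of this kind covers all nondecreasing $f$. This answers a question of Marino and Mosconi. We also find the exact range of $k$ in which the initial condition of Gazzola and Pavani forces blow up.
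\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
w''''(s)+kw''(s)+f(w(s))=0,\qquad k\in\R,
\end{equation}
known as the stationary Swift-Hohenberg equation if $k>0$ and as the extended Fisher-Kolmogorov equation if $k\le0$. It is a model of pattern formation \cite{PT}, and for $k=c^2$ it describes the traveling waves of the beam equation $u_{tt}+u_{xxxx}+f(u)=0$. Our standing assumption is
\begin{equation}\label{f1}
f\in{\rm Lip}_{\rm loc}(\R),\qquad f(t)t\ge0\ \text{ for all sufficiently large }|t|.
\end{equation}
We write $F(t)=\int_0^tf$ and denote by $(R^-,R^+)\ni0$ the maximal interval of a solution $w$. The energy
\begin{equation}\label{energy}
E=w'w'''-\tfrac12(w'')^2+\tfrac k2(w')^2+F(w)
\end{equation}
is constant on this interval.

We first recall what is known. Berchio, Ferrero, Gazzola and Karageorgis \cite[Theorem 1]{BFGK} proved that all solutions are global if $f(t)t>0$ for $t\ne0$ and $f(t)/t$ is bounded as $t\to+\infty$ or as $t\to-\infty$. In the opposite direction, the next two theorems treat nonlinearities such that
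\begin{equation}\label{power}
c_1|t|^{p+1}\le f(t)t\le c_2|t|^{q+1}+c_3|t|^{p+1},\qquad p>q\ge1,\quad c_1>0.
\end{equation}

\begin{thmA}[Gazzola and Pavani \cite{GP}]
Let $k\le0$. Assume \eqref{f1}, \eqref{power}, $f\in C^2(\R\setminus\{0\})$, $f''(t)t>0$ for $t\neq0$ and $\liminf_{|t|\to\infty}|f''(t)|>0$. Then $R^+<+\infty$ whenever
\begin{equation}\label{GP}
w'(0)w''(0)-w(0)w'''(0)-kw(0)w'(0)>0.
\end{equation}
\end{thmA}

Gazzola and Pavani conjectured that this remains true for $k>0$. With a different initial condition, the following was then proved.

\begin{thmB}[Ferreira and Moreira dos Santos \cite{FM}]
Let $f\in C^1(\R)$ satisfy \eqref{power} and $f'(t)>f'(0)>0$ for $t\ne0$, and let $0<k\le k_f:=2\sqrt{f'(0)}$. Let $w$ be a nontrivial solution and $H=w''w'''+kw'w''+f(w)w'$. Then $R^+<+\infty$ if $H(0)\ge0$, and $R^->-\infty$ if $H(0)\le0$.
\end{thmB}

Radu, Toundykov and Trageser \cite{RTT} obtained blow up under \eqref{power} for $k>0$ and large energy; see \cite[Section 1.2]{MM} for this formulation. For $k\le0$, Gazzola and Karageorgis \cite{GK} allowed increasing $f$ of exponential growth, and Marino and Mosconi \cite{MM} excluded nonconstant entire solutions assuming only $f\in C^1$, $f(t)t\ge0$ and $|f(t)|\ge c|t|^{1+\varepsilon}$ at infinity. The blow up profile is studied in \cite{DLP,Ma}. Beyond $k_f$ there are bounded solutions, as shown in \cite{FM} for odd $f$ and more generally by the next result.

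\begin{thmC}[Marino and Mosconi {\cite[Section 1.2]{MM}}]
Let $f\in C^1(\R)$, $F\ge0$ and $F(t)/t^2\to+\infty$ as $|t|\to\infty$. If $k>2\sqrt{f'(0)}$, then \eqref{eq} has a nontrivial periodic solution.
\end{thmC}

All the blow up results above require a superlinear power as a lower bound for $f$ on both sides. Marino and Mosconi \cite[Section 1.1]{MM} point out that a necessary and sufficient condition, like that of Keller and Osserman for $u''=f(u)$, is not known even for $k=0$. Our purpose is to supply one.

We say that \eqref{eq} has the \emph{blow up property} if every solution that is unbounded on $[0,R^+)$ has $R^+<+\infty$. By reflection, the same then holds on the left. Blow up always occurs with $\limsup w=+\infty$ and $\liminf w=-\infty$ (Lemma \ref{basic}), and unbounded solutions exist whenever $F(t)/t^2\to+\infty$ (Proposition \ref{arches}).

\begin{theorem}\label{thKO}
Let $k\in\R$, assume \eqref{f1} and set $F_*(t)=\min\{F(t),F(-t)\}$.
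\begin{enumerate}[i)]
\item If $F_*(t)>0$ for large $t$ and
\begin{equation}\label{KO}
\int^{+\infty}\frac{dt}{\big(t^2F_*(t)\big)^{1/4}}<+\infty,
\end{equation}
then \eqref{eq} has the blow up property.
\item If $f$ is odd and nondecreasing and \eqref{KO} fails, then every solution is defined on $\R$.
\end{enumerate}
\end{theorem}

Integrals equivalent to \eqref{KO} for monotone $f$ are known to govern the monotone solutions of $u''''=f(u)$ \cite{KK} and higher order inequalities with a nonnegative nonlinearity \cite{KS}. Those results do not apply to the oscillating solutions of \eqref{eq}. In fact \eqref{KO} is far from necessary for asymmetric $f$, because asymmetry speeds up the growth of the oscillations.

To state the exact condition, we assume that there is a continuous $g:\R\to\R$ such that
\begin{equation}\label{g}
\left\{\begin{array}{l}
g(t)/t\text{ is positive, nondecreasing for }t>0\text{ and nonincreasing for }t<0,\\
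g(t)/t\to+\infty\text{ as }|t|\to\infty,\\
f(t)/g(t)\text{ lies between two positive constants for large }|t|.
\end{array}\right.
\end{equation}
This holds under \eqref{power}. It also holds if $f(t)/t$ is eventually monotone and tends to $+\infty$ on each side. For $y>0$ we set
\begin{equation}\label{Phi}
\Phi(t)=\int_0^t(t-\tau)^2g(\tau)\,d\tau,\qquad \ell(y)=\max_{\Phi(t)\le y}|t|,\qquad A(y)=\max_{\Phi(t)\le y}|g(t)|.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thmain}
Let $k\in\R$ and assume \eqref{f1} and \eqref{g}. Take any $y_0>0$ and define $y_{n+1}=\ell(y_n)^3A(y_n)$. If
\begin{equation}\label{series}
\sum_{n=0}^\infty\frac{\ell(y_n)}{y_n^{1/4}}<+\infty,
\end{equation}
then \eqref{eq} has the blow up property. If the series diverges, then every solution is defined on $\R$.
\end{theorem}

\begin{corollary}\label{cor}
Assume in addition that $|f(2t)|\le C|f(t)|$ for large $|t|$. Let $f_*(t)$ and $f^*(t)$ be the smaller and the larger of $|f(t)|$ and $|f(-t)|$. Then \eqref{series} is equivalent to
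\begin{equation}\label{logKO}
\int^{+\infty}\frac{dt}{\big(t^3f_*(t)\big)^{1/4}\Big(1+\log\dfrac{f^*(t)}{f_*(t)}\Big)}<+\infty.
\end{equation}
\end{corollary}

The monotonicity in \eqref{g} cannot be relaxed to monotonicity of $f$. In that larger class blow up is no longer decided by $f$ and $k$ alone.

\begin{proposition}\label{example}
There is a nondecreasing $f\in{\rm Lip}_{\rm loc}(\R)$, with $f(t)t>0$ for $t\ne0$ and $f(t)/t\to+\infty$ as $|t|\to\infty$, such that $w''''+f(w)=0$ has both a solution with $R^+<+\infty$ and a solution that is defined and unbounded on $[0,+\infty)$.
\end{proposition}

Next we describe which solutions blow up. We write $k^\pm=\max\{\pm k,0\}$.

\begin{theorem}\label{thdata}
Assume \eqref{f1} and suppose that \eqref{eq} has the blow up property.
\begin{enumerate}[i)]
\item Let $f(t)/t>(k^+)^2/4$ for all $t\ne0$. If a nontrivial solution has $R^+=+\infty$, then $(w,w',w'',w''')\to0$ at $+\infty$, $E=0$ and
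\[
w'(0)w''(0)-w(0)w'''(0)+k^-w(0)w'(0)<0.
\]
In particular, every nontrivial solution blows up on at least one side.
\item Let $k$ be arbitrary and $f(t)/t\to+\infty$ as $|t|\to\infty$. Then the initial data of the entire solutions form a compact set $\mathcal K\subset\R^4$. Almost every initial datum outside $\mathcal K$, and every initial datum with $|E|$ large enough, gives blow up on both sides.
\end{enumerate}
\end{theorem}

Finally we settle the conjecture of \cite{GP} with its original initial condition. The threshold turns out to be $k_f/2$, so for $k_f/2<k\le k_f$ the change of condition made in Theorem B is unavoidable.

\begin{theorem}\label{thGP}
Let $f\in C^1(\R)$, $f(t)/t>f'(0)\ge0$ for $t\neq0$ and $f(t)/t\to+\infty$ as $|t|\to\infty$. Suppose that \eqref{eq} has the blow up property. Then \eqref{GP} implies $R^+<+\infty$ if and only if $k\le\sqrt{f'(0)}$.
\end{theorem}

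\begin{remark}
Here are some consequences and limits of these results.
\begin{enumerate}[\textbullet]
\item Let $\beta>0$. If $f(t)=t\log^\beta(2+|t|)$, blow up occurs exactly for $\beta>4$. If $f(t)$ behaves like $t^p$, $p>1$, at $+\infty$ and like $t(\log\log|t|)^\beta$ at $-\infty$, then \eqref{KO} always fails, but by \eqref{logKO} blow up again occurs exactly for $\beta>4$.
\item If $t^p$ is replaced by $e^t$ in the last example, then $\log\log y_n$ is of order $n$ and \eqref{series} holds exactly for $\beta>4$, while \eqref{logKO} holds for all $\beta$. So Corollary \ref{cor} needs its doubling hypothesis.
\item Assume \eqref{g} and $f(t)/t>(k^+)^2/4$ for $t\ne0$. Then $0$ is the only entire solution if and only if \eqref{series} holds.
\item Theorem B holds with the blow up property in place of \eqref{power}. Indeed, $H'=(w'''+\frac k2w')^2+(f'(w)-\frac{k^2}4)(w')^2\ge0$, and $R^+=+\infty$ gives $H\to0$ by Theorem \ref{thdata}. Then $H(0)\ge0$ forces $ww'\equiv0$ on $[0,+\infty)$, and so $w\equiv0$.
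\item If $f$ is as in Theorem \ref{thGP}, then by Theorems \ref{thdata} and C nontrivial entire solutions exist exactly for $k>k_f$. We do not determine this threshold when $\inf f(t)/t<f'(0)$.
\item Theorem \ref{thKO} i) and Theorem \ref{thdata} ii) apply to $(1+\partial_s^2)^2U+U^3-\mu U=0$ for every $\mu\in\R$, including the double well range $\mu>1$.
\end{enumerate}
\end{remark}

As in \cite{GP,FM}, we prove blow up by summing the distances between consecutive zeros. The new point is that each large arch of $w$ is, up to a small error, a positive combination of explicit profiles. This gives estimates that do not depend on the shape of $f$ or on the sign of $k$.

\section{On the large oscillations of the solutions and some preliminary estimates}

If $w$ solves \eqref{eq}, then so does $w(-s)$, and $-w$ solves \eqref{eq} with $-f(-t)$ in place of $f(t)$. We use these symmetries freely. By \eqref{f1} we may fix $B$ such that $f(t)+B\ge1$ and $-f(-t)+B\ge1$ for all $t\ge0$. The letters $c,C$ denote positive constants that depend only on $k$, $f$, $g$ and $E$, and $X\asymp Y$ means $cY\le X\le CY$.

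Part i) of the first lemma is essentially \cite[Lemma 23]{BFGK}.

\begin{lemma}\label{basic}
Assume \eqref{f1}.
\begin{enumerate}[i)]
\item If $w$ is bounded from below or from above on $[0,R^+)$, then $R^+=+\infty$ and $|w|$ grows at most exponentially.
\item If $|w|\le M$ and $|f(w)|\le D$ on an interval of length $L$, then on this interval
\begin{equation}\label{landau}
|w^{(i)}|\le C\Big(\frac M{\min\{L,1\}^i}+M^{1-i/4}D^{i/4}\Big),\qquad i=1,2,3,
\end{equation}
where $C$ depends only on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For ii), use the Landau-Kolmogorov inequality
\[
\|w^{(i)}\|_\infty\le C\big(L^{-i}M+M^{1-i/4}\|w''''\|_\infty^{i/4}\big)
\]
together with $\|w''''\|_\infty\le|k|\,\|w''\|_\infty+D$, and absorb the term $\|w''\|_\infty$.

For i), let $w$ be bounded from below. Then $(w''+kw)''=-f(w)$ is bounded from above, so $w''\le|k|w+C_w(1+s^2)$ with $C_w$ depending on $w$. By comparison with the corresponding linear equation, $w$ grows at most exponentially. By ii) the derivatives stay bounded on bounded intervals, so $R^+=+\infty$.
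\end{proof}

In the rest of this section we assume \eqref{f1} and
\begin{equation}\label{S}
F(t)/t^2\to+\infty\quad\text{as }|t|\to\infty.
\end{equation}
Suppose that $w\ge0$ on $[z,z+L]$, where $L\le1$. For $x\in[0,1]$ we set
\begin{equation}\label{U}
U(x)=w(z+Lx),\qquad h(x)=L^4\big(f(U(x))+B\big)>0,
\end{equation}
so that $U''''=-h+BL^4-kL^2U''$.

\begin{lemma}\label{interior}
If $0\le U\le M$ on $[0,1]$ and $M\ge L^4$, then $F(U(\frac12))\le E+CM^2/L^4$.
\end{lemma}

\begin{proof}
Test the equation for $U$ with a fixed nonnegative $\varphi\in C_c^\infty(0,1)$ equal to $1$ on $I=[\frac14,\frac34]$. This gives $\int_Ih\le CM$, hence $\|U''''\|_{L^1(I)}\le CM+|k|\,\|U''\|_{L^1(I)}$. By interpolation $\|U\|_{C^3(I)}\le CM$. Now use \eqref{energy}.
\end{proof}

Suppose in addition that
\begin{equation}\label{start}
w(z)=0,\qquad a:=w'(z)\ge1,\qquad b:=w''(z)\ge0.
\end{equation}
Then
\begin{equation}\label{rep}
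U(x)=aL(x-x^3)+\frac{bL^2}2(x^2-x^3)+U(1)x^3+\int_0^1K(x,\xi)h(\xi)\,d\xi+\varrho(x),
\end{equation}
where
\begin{align*}
K(x,\xi)&=\tfrac16\big[x^3(1-\xi)^3-(x-\xi)_+^3\big],\\
\varrho(x)&=kL^2\Big[x^3\int_0^1(1-\xi)U\,d\xi-\int_0^x(x-\xi)U\,d\xi\Big]-\frac{BL^4}{24}(x^3-x^4).
\end{align*}
Indeed, the two sides of \eqref{rep} have the same fourth derivative, agree to second order at $x=0$ and agree at $x=1$. We define
\begin{equation}\label{m}
m=aL+bL^2+U(1)+\int_0^1\xi(1-\xi)^3h\,d\xi,\qquad v=\frac mL\ge a.
\end{equation}

\begin{lemma}\label{shape}
There is $\delta_0\in(0,1]$ such that, if \eqref{start} holds and $w\ge0$ on $[z,z+L]$ with $L\le\delta_0$, then
\begin{gather}
\|\varrho\|_{C^2}\le CL^2m,\qquad|\varrho'''(x)|\le CL^2(m+|U'(x)|),\label{rho}\\
U(x)\le2mx\ \text{ on }[0,1],\qquad U(x)\ge m/1000\ \text{ on }[\tfrac14,\tfrac12],\label{size}\\
F(U(\tfrac12))\le E+Cm^2/L^4.\label{Fmid}
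\end{gather}
\end{lemma}

\begin{proof}
Let $p=x(1-\xi)$ and $q=(x-\xi)_+$. Then $p-q=\min\{x(1-\xi),\xi(1-x)\}$ lies between $x(1-x)\xi(1-\xi)$ and $\xi(1-\xi)$. Since $p^2(p-q)\le6K\le3p^2(p-q)$, we get
\[
\tfrac16x^3(1-x)\,\xi(1-\xi)^3\le K(x,\xi)\le\tfrac12x^2\,\xi(1-\xi)^3.
\]
Therefore \eqref{rep} gives
\begin{equation}\label{twosided}
\tfrac16x^3(1-x)\,m\le U(x)-\varrho(x)\le xm.
\end{equation}
As $m\ge L$, we have $\|\varrho\|_{C^2}\le CL^2(\max U+m)$. For small $L$ it follows that $\max U\le2m$, and then \eqref{rho} holds. Since $\varrho(0)=0$ and $\frac16x^3(1-x)\ge\frac1{512}$ on $[\frac14,\frac12]$, \eqref{size} follows from \eqref{twosided}. Lemma \ref{interior} gives \eqref{Fmid}.
\end{proof}

We call a zero $z$ of $w$ \emph{expanding} if $w'(z)\ne0$ and $w'(z)w''(z)\ge0$. On a negative arch, the quantities $U,h,m,v$ are defined using $-w$. In the next lemma we decrease $\delta_0$ if necessary.

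\begin{lemma}\label{arch}
For each $\delta\in(0,\delta_0]$ there is $a_\delta\ge1$ with the following property. If $z$ is an expanding zero and $a=|w'(z)|\ge a_\delta$, then $w$ has a next zero $z'=z+L$, and $L<\delta$. The zero $z'$ is expanding, and
\begin{equation}\label{gain}
|w'(z')|\ge\tfrac32a,\qquad a\le v\le3|w'(z')|,\qquad L^3|w'''(z')|\ge\frac13\Big(m+\int_0^1\xi h\,d\xi\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w'(z)>0$, and suppose that $w$ has no zero in $(z,z+\delta)$. Then $z+\delta<R^+$ by Lemma \ref{basic}. Lemma \ref{shape} with $L=\delta$ shows that $\mu=U(\frac12)$ satisfies $\mu\ge a\delta/1000$ and $F(\mu)\le E+C\delta^{-4}\mu^2$. For large $a$ this contradicts \eqref{S}.

So $z'$ exists, and \eqref{rep} holds with $U(1)=0$. Differentiating, we get $-U^{(i)}(1)=\Sigma_i-\varrho^{(i)}(1)$, where
\begin{align*}
\Sigma_1&=2aL+\tfrac12bL^2+\tfrac12\int_0^1\xi(1-\xi)^2h\,d\xi,\\
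\Sigma_2&=6aL+2bL^2+\int_0^1\xi(1-\xi)(2-\xi)h\,d\xi,\\
\Sigma_3&=6aL+3bL^2+\int_0^1\big(1-(1-\xi)^3\big)h\,d\xi.
\end{align*}
We have $\Sigma_1\ge\max\{2aL,m/2\}$, $\Sigma_2\ge m$ and $\Sigma_3\ge\max\{m,\Sigma_1,\int_0^1\xi h\}$. By \eqref{rho}, $|\varrho^{(i)}(1)|\le CL^2\Sigma_i$ for $i=1,2,3$. Hence $-U^{(i)}(1)\ge\frac34\Sigma_i$ if $\delta_0$ is small, and all the claims follow.
\end{proof}

\begin{proposition}\label{arches}
Let $w$ be unbounded on $[0,R^+)$. Then $w$ has consecutive expanding zeros $z_0<z_1<\cdots$ with $z_j\to R^+$ and $L_j:=z_{j+1}-z_j\to0$, and Lemmas \ref{shape} and \ref{arch} apply to each $[z_j,z_{j+1}]$. The corresponding values $v_j$ of \eqref{m} satisfy
\begin{equation}\label{geom}
v_{j+n}\ge\tfrac13\big(\tfrac32\big)^{n-1}v_j\qquad\text{for all }j\ge0,\ n\ge1.
\end{equation}
Moreover, unbounded solutions exist.
\end{proposition}

\begin{proof}
We may assume that $w$ is unbounded from above.

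\medbreak\noindent\textsc{Step 1: $w$ has arbitrarily large local maxima.}
Otherwise $w$ is eventually nondecreasing and tends to $+\infty$. By Lemma \ref{basic}, $R^+=+\infty$ and $w$ grows at most exponentially. But Lemma \ref{interior} with $L=1$ gives $F(w(s))\le E+Cw(s+\frac12)^2$ for large $s$. By \eqref{S}, $w(s+\frac12)/w(s)\to+\infty$, a contradiction.

\medbreak\noindent\textsc{Step 2: There are zeros $z\to R^+$ with $|w'(z)|\to+\infty$.}
Let $s_*$ be a local maximum point with $M=w(s_*)$ large. Then $w''(s_*)=-\beta$, where $\beta=\sqrt{2(F(M)-E)}$, and $\beta/M\to+\infty$ as $M\to+\infty$. Reflecting about $s_*$ if necessary, we may suppose $w'''(s_*)\le0$. As long as $s_*\le s\le s_*+1$ and $0\le w\le M$, we have $(w''+kw)''\le B$, and hence
\[
w''\le-\beta+2|k|M+B\le-\beta/2.
\]
So $w$ decreases to a zero $z$ with $|z-s_*|\le2\sqrt{M/\beta}$ and $w'(z)^2\ge\beta M$.

\medbreak\noindent\textsc{Step 3: These zeros are eventually expanding.}
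Fix $\delta\le\delta_0$ with $0<\delta<R^+$. Let $z>\delta$ be a zero with $|w'(z)|>a_\delta+\max_{[0,\delta]}|w'|$. If $z$ is not expanding, then it is expanding for the reflected solution. Lemma \ref{arch} then gives a decreasing sequence of zeros, less than $\delta$ apart, whose slopes increase to infinity in absolute value. None of them lies in $[0,\delta]$, so all lie in $[\delta,z]$. This is impossible, since $w'$ is bounded there.

\medbreak\noindent\textsc{Step 4: Conclusion.}
Iterate Lemma \ref{arch} from such a zero. Then \eqref{gain} gives \eqref{geom} and $|w'(z_j)|\to+\infty$, whence $z_j\to R^+$ and $L_j\to0$. Finally, the initial data $(0,a,0,-ka/2)$ have $E=0$, so Lemma \ref{arch} can be iterated from $z=0$ if $a$ is large. Then $w'$ is unbounded, and so is $w$ by Lemma \ref{basic}.
\end{proof}

We denote by $\sigma_j\in\{+,-\}$ the sign of $w$ on $(z_j,z_{j+1})$. These signs alternate.

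\section{The Keller-Osserman condition: Proof of Theorem \ref{thKO}}

\noindent\textsc{Proof of} i). The function $F_*$ is nondecreasing for large $t$, so
\[
\frac12\Big(\frac{t^2}{F_*(t)}\Big)^{1/4}\le\int_{t/2}^t\frac{d\tau}{(\tau^2F_*(\tau))^{1/4}}\to0.
\]
Thus \eqref{S} holds. Let $w$ be unbounded on $[0,R^+)$, take the zeros given by Proposition \ref{arches}, and put $\mu_j=|w(z_j+L_j/2)|$. By \eqref{size} and \eqref{Fmid},
\[
L_j\asymp\mu_j/v_j,\qquad\mu_j^2\big(F_*(\mu_j)-E\big)\le Cv_j^4.
\]
Choose $t_1>0$ such that $F_*$ is nondecreasing and larger than $2|E|$ on $[t_1,+\infty)$. If $\mu_j>t\ge t_1$, then $v_j\ge c(t^2F_*(t))^{1/4}$. Applying \eqref{geom} from the first such $j$, we obtain
\[
\sum_{j:\ \mu_j>t}\frac1{v_j}\le\frac C{(t^2F_*(t))^{1/4}}\qquad\text{for }t\ge t_1.
\]
For $t<t_1$ the same sum is at most $C/v_0$. Therefore
\[
R^+-z_0\le C\sum_j\frac{\mu_j}{v_j}=C\int_0^{\infty}\sum_{j:\ \mu_j>t}\frac1{v_j}\,dt\le\frac{Ct_1}{v_0}+C\int_{t_1}^\infty\frac{dt}{(t^2F_*(t))^{1/4}}<+\infty.
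\]

\medbreak\noindent\textsc{Proof of} ii). Suppose that some solution has $R^+<+\infty$. For large $n$, let $s_n$ be the first positive point where $|w|=2^n$. Then $s_n\to R^+$, and \eqref{landau} on $[0,s_n]$ gives
\[
2^{n-1}\le C_w(s_n-s_{n-1})\big(2^n+2^{3n/4}f(2^n)^{1/4}\big).
\]
Put $\tau_n=(2^n/f(2^n))^{1/4}$. We get $\sum\min\{1,\tau_n\}<+\infty$, that is, $\sum\tau_n<+\infty$. Since $F(t)\ge2^nf(2^n)$ for $t\ge2^{n+1}$, the integral in \eqref{KO} over $[2^{n+1},2^{n+2}]$ is at most $C\tau_n$. Hence \eqref{KO} holds. \qed

\section{The sharp criterion: Proof of Theorem \ref{thmain} and Corollary \ref{cor}}

In this section we assume \eqref{g}, which implies \eqref{S}. The function $g$ is increasing. With $G(t)=\int_0^tg$ we have
\[
\Phi(t)=2\int_0^t(t-\tau)G(\tau)\,d\tau=t^4\int_0^1\theta(1-\theta)^2\frac{g(\theta t)}{\theta t}\,d\theta.
\]
So on each half-line $\Phi(t)/t^4$ is nondecreasing in $|t|$ and tends to $+\infty$, and $\Phi(t)\le t^3g(t)/12$. Define $\ell_\pm(y)>0$ by $\Phi(\pm\ell_\pm(y))=y$, and set
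\[
T_\pm(y)=\frac{\ell_\pm(y)}{y^{1/4}},\qquad T=\max\{T_+,T_-\},\qquad\Psi(y)=\ell(y)^3A(y),\qquad Q(y)=\frac{\Psi(y)}y.
\]
Then $\Psi$ is increasing, $Q\ge12$, $T(y)\to0$ as $y\to+\infty$, and
\begin{equation}\label{Tmon}
\lambda^{-1/4}T_\pm(y)\le T_\pm(\lambda y)\le T_\pm(y)\qquad\text{for }\lambda\ge1.
\end{equation}
In this notation $y_{n+1}=\Psi(y_n)$, and \eqref{series} reads $\sum T(y_n)<+\infty$.

Let $w$ be unbounded on $[0,R^+)$. With the notation of Proposition \ref{arches}, put
\[
a_j=|w'(z_j)|,\qquad d_j=|w'''(z_j)|,\qquad M_j=\max_{[z_j,z_{j+1}]}|w|,\qquad Y_j=v_j^4.
\]
By \eqref{size}, $M_j\asymp v_jL_j$.

\begin{lemma}\label{fine}
For all large $j$,
\begin{gather}
d_j\le C\frac{v_j}{L_j^2},\qquad d_{j+1}\ge c\frac{v_j}{L_j^2},\qquad d_{j+1}\ge c\frac{G(\sigma_jM_j)}{v_j},\label{d}\\
v_j\le C(a_j+d_jL_j^2),\label{v}\\
\Phi(\sigma_jM_j)\asymp Y_j,\qquad L_j\asymp T_{\sigma_j}(Y_j).\label{depth}
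\end{gather}
\end{lemma}

\begin{proof}
We take $\sigma_j=+$, drop the index $j$ and let $U(x_*)=M$. By \eqref{g}, $h\asymp L^4(g(U)+1)$.

\medbreak\noindent\textsc{Step 1: Proof of \eqref{d} and \eqref{v}.}
If $\xi\le1/2000$, then $U(\xi)\le\min_{[1/4,1/2]}U$ by \eqref{size}. As $g$ is increasing, $h(\xi)\le C\min_{[1/4,1/2]}h\le Cm$. Together with \eqref{m} this gives
\begin{equation}\label{I}
I:=\int_0^1(1-\xi)^3h\,d\xi\le Cm.
\end{equation}
Differentiating \eqref{rep} and using \eqref{rho}, we find
\begin{align}
U'(x)&=aL(1-3x^2)+\frac{bL^2}2(2x-3x^2)\notag\\
&\qquad+\frac{x^2}2I-\frac12\int_0^x(x-\xi)^2h\,d\xi+O(L^2m),\label{U1}\\
U'''(0)&=I-6aL-3bL^2+O(L^2m).\label{U3}
\end{align}
In particular $U'\le Cm$ on $[0,1]$, and \eqref{U3} gives the first inequality in \eqref{d}. The second one is contained in \eqref{gain}. By \eqref{I} and \eqref{gain}, $\int_0^1h\le8I+2\int_0^1\xi h\le CL^3d_{j+1}$. Hence
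\[
G(M)=\int_0^{x_*}g(U)U'\,dx\le CmL^{-4}\int_0^1h\,dx\le Cv\,d_{j+1},
\]
which is the third inequality.

Next, $m\le aL+bL^2+I$, so \eqref{U3} gives $v\le C(a+bL+dL^2)$. By \eqref{energy} at $z$ we have $b^2\le2ad+Ca^2$. Thus $bL\le C(a+dL^2)$, and \eqref{v} follows.

\medbreak\noindent\textsc{Step 2: $\Phi(M)\le Cv^4$.}
Since $U'(x_*)=0$, \eqref{U1} gives $\int_0^{x_*}(x_*-x)^2h\,dx\le Cm$. Also $0\le M-U(x)\le Cm(x_*-x)$ for $x\le x_*$. Therefore
\[
\Phi(M)=\int_0^{x_*}(M-U)^2g(U)U'\,dx\le\frac{Cm^3}{L^4}\int_0^{x_*}(x_*-x)^2h\,dx\le Cv^4.
\]

\medbreak\noindent\textsc{Step 3: $\Phi(M)\ge cv^4$.}
We use the energy to lower the order of the equation, in the spirit of \cite{PT}. Let $V=w'(r)$ be the maximum of $w'$ on $[z,z+Lx_*]$. Then $V\ge M/L\ge cv$ and $V\ge1$. Moreover $w''(r)\ge0$, also when $r=z$. Let $r_1>r$ be the first point where $w'=V/4$. By \eqref{energy}, on $[r,r_1]$ the function $\psi=\sqrt{w'}$ satisfies
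\[
-\psi''=\frac{F(w)-E}{2\psi^3}+\frac k4\psi\le CV^{-3/2}G(w)+CV^{1/2}.
\]
On this interval $r_1-s\le4(M-w(s))/V$ and $1\le4w'(s)/V$. Since $\psi'(r)\ge0$, Taylor's formula yields
\[
\tfrac12V^{1/2}=\psi(r)-\psi(r_1)\le-\int_r^{r_1}(r_1-s)\psi''\,ds\le CV^{-7/2}\Phi(M)+CL^2V^{1/2}.
\]
For large $j$ the last term is absorbed, and so $\Phi(M)\ge cV^4\ge cv^4$.

Steps 2 and 3 and \eqref{Tmon} give $M\asymp\ell_+(v^4)$. Hence $L\asymp M/v\asymp T_+(v^4)$.
\end{proof}

By \eqref{geom} and \eqref{Tmon}, $T(Y_j)\le T_{\sigma_j}(Y_j)+CT_{\sigma_{j-1}}(Y_{j-1})$. So \eqref{depth} shows that
\begin{equation}\label{equiv}
R^+<+\infty\quad\Longleftrightarrow\quad\sum_jT(Y_j)<+\infty.
\end{equation}
It remains to compare $(Y_j)$ with $(y_n)$. We show that the two sequences advance at comparable speeds wherever $T$ is almost constant.

\begin{lemma}\label{count}
There are $y_*\ge\max\{y_0,Y_0\}$ and $N$ such that the following holds for every interval $J=[y,y']$ with $y\ge y_*$ and $T(y')\ge T(y)/2$.
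\begin{enumerate}[i)]
\item If $y'\le\Psi(y)$, then $Y_j\in J$ for at most $N$ indices $j$.
\item If no $Y_j$ lies in $(y,y')$, then $y_n\in J$ for at most $N$ indices $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $y_*$ so large that Lemma \ref{fine} applies to all the indices used below.

\medbreak\noindent\textit{Proof of i).} Let $j_0$ be the first index with $Y_{j_0}\in J$. By \eqref{geom} and \eqref{depth} there is a constant $n_0$ such that $Y_j\ge y$ and $\Phi(\sigma_jM_j)\ge4y$ for $j\ge j_0+n_0$. Choose $j\in\{j_0+n_0,j_0+n_0+1\}$ so that the maximum defining $A(y)$ is attained on the side $\sigma_j$, say $\sigma_j=+$.

Put $M=M_j$, $t=\ell_+(y)$ and $\theta=M-t>0$. For $\tau\in[0,M]$ we have $(M-\tau)^2\le2(t-\tau)_+^2+2\theta^2$. Hence $\Phi(M)\le2y+2\theta^2G(M)$, and so $\theta^2G(M)\ge\Phi(M)/4$. Also $G(M)\ge\theta g(t)=\theta A(y)$. Therefore
\[
G(M)^3\ge A(y)^2\theta^2G(M)\ge cA(y)^2v_j^4.
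\]
By the third inequality in \eqref{d}, $d_{j+1}\ge cA(y)^{2/3}y^{1/12}$. The first two inequalities in \eqref{d} then give
\[
v_i\ge cL_i^2A(y)^{2/3}y^{1/12}\qquad\text{for }i=j+1\text{ and }i=j+2.
\]
Of these two indices choose $i$ with $T_{\sigma_i}(y')=T(y')$. If $Y_i\le y'$, then $L_i\ge cT(y')\ge cT(y)$ by \eqref{depth}, and so
\[
v_i\ge c\,\Psi(y)^{2/3}y^{-5/12}\ge c\,\Psi(y)^{1/4}.
\]
In any case $Y_i\ge cy'$. By \eqref{geom}, after a bounded number of further steps all terms of the sequence exceed $y'$.

\medbreak\noindent\textit{Proof of ii).} Let $j$ be the last index with $Y_j\le y$, so that $Y_{j+1}\ge y'$. By \eqref{depth}, $\Phi(\sigma_jM_j)\le C_0y$ for a constant $C_0\ge1$. As $Q\ge12$, only a bounded number of the $y_n$ lie in $[y,C_0y)$. Let $\zeta=y_n$ be the first one in $[C_0y,y']$; if there is none, we are done. Then $M_j\le\ell(\zeta)$ and $|g(\sigma_jM_j)|\le A(\zeta)$. Moreover,
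\[
c\le\frac{M_j}{L_j^4}\le C\frac{Y_j}{M_j^3}\le C\frac{\Phi(\sigma_jM_j)}{M_j^3}\le CA(\zeta).
\]
So \eqref{landau} on $[z_j,z_{j+1}]$ gives
\[
a_{j+1}\le C\ell(\zeta)^{3/4}A(\zeta)^{1/4},\qquad d_{j+1}\le C\ell(\zeta)^{1/4}A(\zeta)^{3/4}.
\]
Since $L_{j+1}\le CT(Y_{j+1})\le CT(\zeta)$, \eqref{v} yields $v_{j+1}\le C\Psi(\zeta)^{3/4}\zeta^{-1/2}$. Thus
\begin{equation}\label{Q3}
y'\le Y_{j+1}\le C\zeta Q(\zeta)^3.
\end{equation}

Put $x_i=y_{n+i}/\zeta$. While $y_{n+i}\in J$, we have $\ell(y_{n+i})\ge\frac12\ell(\zeta)x_i^{1/4}$ and $A(y_{n+i})\ge A(\zeta)$. Hence $x_{i+1}\ge\frac18Q(\zeta)x_i^{3/4}$. If $y_{n+4}\in J$, it follows that
\[
x_5\ge\big(Q(\zeta)/8\big)^{4(1-(3/4)^5)}\ge\big(Q(\zeta)/8\big)^3.
\]
By \eqref{Q3}, $y_{n+5}\ge cy'$. As $Q\ge12$, the sequence leaves $J$ after a bounded number of further steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Choose $y_*=\eta_0<\eta_1<\cdots$ with $T(\eta_i)=2^{-i}T(y_*)$. Cut $[y_*,+\infty)$ at all the points $\eta_i$ and $y_n$. Each resulting interval satisfies the hypotheses of Lemma \ref{count} i), and $T$ is largest at its left endpoint. Hence
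\[
\sum_{Y_j\ge y_*}T(Y_j)\le N\Big(2T(y_*)+\sum_nT(y_n)\Big).
\]
Cutting instead at the points $\eta_i$ and $Y_j$, and using Lemma \ref{count} ii), we get the same inequality with the two sequences interchanged.

By \eqref{equiv}, a solution that is unbounded on $[0,R^+)$ has $R^+<+\infty$ if and only if \eqref{series} holds. A bounded solution has $R^+=+\infty$ by Lemma \ref{basic}. Reflection gives the same conclusions for $R^-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Now $|g(2t)|\le C|g(t)|$ for large $|t|$. So for large $|t|$ we have $\Phi(t)\asymp t^3g(t)$ and
\begin{equation}\label{logder}
4\le t\Phi'(t)/\Phi(t)\le C.
\end{equation}
Let $\underline\ell=\min\{\ell_+,\ell_-\}$. Then $A(y)\asymp y/\underline\ell(y)^3$, and so $Q\asymp(\ell/\underline\ell)^3$. By \eqref{Tmon}, on $[y_n,y_{n+1}]$ the ratio $\ell/\underline\ell$ differs from its value at $y_n$ by a factor of at most $Q(y_n)^{1/4}$. Thus $cQ(y_n)^{1/4}\le Q(y)\le CQ(y_n)^{7/4}$ on this interval. Since $Q\ge12$, this means $\log Q(y)\asymp\log Q(y_n)$, and therefore
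\[
\int_{y_n}^{y_{n+1}}\frac{dy}{y\log Q(y)}\asymp1.
\]
As $T$ is monotone, \eqref{series} is equivalent to the convergence of $\int^{+\infty}\frac{T(y)}{\log Q(y)}\frac{dy}y$.

Substitute $t=\ell(y)$, that is, $y=\min\Phi(\pm t)\asymp t^3f_*(t)$. Then $T(y)\asymp(t/f_*(t))^{1/4}$, and \eqref{logder} gives $dy/y\asymp dt/t$. Also, $\max\Phi(\pm\underline\ell(y))=y$, so by \eqref{logder}
\[
\log Q(y)\asymp1+\log\frac{t}{\underline\ell(y)}\asymp1+\log\frac{\max\Phi(\pm t)}{\min\Phi(\pm t)}\asymp1+\log\frac{f^*(t)}{f_*(t)}.
\]
This gives \eqref{logKO}.
\end{proof}

\section{Coexistence of blow up and global growth: Proof of Proposition \ref{example}}

We construct $f$ and two solutions $w_1,w_2$ by induction. At stage $n$, the function $f$ is defined, Lipschitz and nondecreasing on an interval $[-q_n,n]$. The solution $w_i$ is defined on $[0,s_{i,n}]$, takes its values in $[-q_n,n]$, and satisfies
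\[
w_i(s_{i,n})=n,\qquad V_i:=w_i'(s_{i,n})>0,\qquad V_1/V_2\ge2^n.
\]
For $n=1$ we take $q_1=1$, $f(t)=t$, $s_{i,1}=0$ and the initial data $(1,2,0,0)$ and $(1,1,0,0)$.

To pass to stage $n+1$, let $\nu=nV_1$ and let $\Lambda$ be large. Set
\[
f(t)=f(n)+\Lambda^4(t-n)\ \text{ on }[n,n+1],\qquad f(t)=-\nu\Lambda^2\ \text{ on }(-\infty,-q_n-1],
\]
and let $f$ be affine on $[-q_n-1,-q_n]$. All asymptotics below are as $\Lambda\to+\infty$, with $n$ fixed.

\medbreak\noindent\textsc{Step 1: The rebound at level $n$.}
The function $W(x)=\Lambda(w_i(s_{i,n}+x/\Lambda)-n)$ solves $W''''=-W-\Lambda^{-3}f(n)$ while $0\le W\le\Lambda$. Its initial data tend to $(0,V_i,0,0)$. The solution of $W''''=-W$ with data $(0,1,0,0)$ has a first positive zero, at which $W'$, $W''$ and $W'''$ are negative. Let $-\gamma$ be the value of $W'''$ there. Then $w_i$ returns to level $n$ after a distance $O(1/\Lambda)$, with $w_i',w_i''<0$ and
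\[
w_i'=O(1),\qquad w_i''=O(\Lambda),\qquad w_i'''=-(\gamma+o(1))V_i\Lambda^2.
\]

\medbreak\noindent\textsc{Step 2: The negative arch.}
Move this point to $s=0$ and let $Z=\Lambda^{-2}w_i$. While $w_i\le n$ we have $|Z''''|\le\nu$, so $w_i$ decreases on an interval whose length does not depend on $\Lambda$. Moreover $Z''''=\nu$ wherever $Z\le-\Lambda^{-2}(q_n+1)$. Hence $Z$ converges in $C^3$ to
\[
Z_*(s)=\nu s^4/24-\gamma V_is^3/6
\]
up to the simple zero $S_i=4\gamma V_i/\nu$ of $Z_*$. So $w_i$ comes back to level $n$ at $s=S_i+o(1)$, with
\[
w_i'=\big(\tfrac83\gamma^3V_i^3\nu^{-2}+o(1)\big)\Lambda^2,\qquad w_i'',\,w_i'''=O(\Lambda^2).
\]
On $[n,n+1]$ we have $f=O(\Lambda^4)$. Therefore $w_i$ crosses this interval within a distance $O(\Lambda^{-2})$, while $w_i'$ changes by $O(1)$. This defines $s_{i,n+1}$.

\medbreak\noindent\textsc{Step 3: Choice of $\Lambda$.}
The new ratio of slopes tends to $(V_1/V_2)^3>2^{n+1}$. Since $S_2\le2^{-n}S_1$ and $S_1=4\gamma/n$, we have $\min Z_*>-C_1\nu/n^4$ for an absolute constant $C_1$. Put $q_{n+1}=C_1\nu\Lambda^2/n^4$, and keep $f$ only on $[-q_{n+1},n+1]$. We fix $\Lambda$ so large that the induction hypothesis holds at stage $n+1$, that $q_{n+1}>q_n+1$ and $\Lambda^4\ge(n+2)^2$, and that
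\[
s_{1,n+1}-s_{1,n}\ge\gamma/n,\qquad s_{2,n+1}-s_{2,n}\le5\gamma2^{-n}.
\]

\medbreak
In the limit, $w_1$ is defined and unbounded on $[0,+\infty)$, while $w_2$ blows up in finite space. Finally, $f(t)\ge t^2$ for $t\ge2$, and $f(t)/t\ge n^4/(2C_1)$ on $[-q_{n+1}-1,-q_n-1]$. So $f(t)/t\to+\infty$ on both sides. \qed

\section{The role of $k$ and of the initial data: Proof of Theorems \ref{thdata} and \ref{thGP}}

Write $X=(w,w',w'',w''')$. By the blow up property and \eqref{landau}, $R^+=+\infty$ if and only if $X$ is bounded on $[0,R^+)$.

\begin{proof}[Proof of Theorem \ref{thdata}]
\textit{Proof of i).} Let $P=(w')^2-ww''+\frac12k^-w^2$. For $k\le0$ this function is used in \cite{GP}; for $k>0$, the condition on $f(t)/t$ was used in \cite{KSt} to exclude homoclinic solutions. We have $P'=w'w''-ww'''+k^-ww'$ and
\[
P''=\big(w''+\tfrac12k^+w\big)^2+k^-(w')^2+\big(wf(w)-\tfrac14(k^+)^2w^2\big)\ge0.
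\]
If $R^+=+\infty$, then $P$ is convex and bounded on $[0,+\infty)$. So $P'\to0$, and $P'(0)=-\int_0^\infty P''<0$ for nontrivial $w$. The last bracket above is nonnegative, integrable and uniformly continuous, so it tends to $0$. Hence $w\to0$. Then $X\to0$ by \eqref{landau}, and $E=0$. Reflection changes the sign of $P'(0)$, so a nontrivial solution cannot be entire.

\medbreak\noindent\textit{Proof of ii).} An entire solution has bounded $X$. We use a weighted estimate of the type found in \cite{Be}. Multiply the identity
\[
\big(\tfrac12(w^2)''-2ww''\big)''=(w'')^2+kww''+wf(w)
\]
by $\varphi(s)=1/\cosh(s-s_0)$ and integrate over $\R$. Since $|\varphi''|+|\varphi''''|\le C\varphi$, we get
\[
\int_\R\varphi\big(\tfrac12(w'')^2+wf(w)\big)\,ds\le C\int_\R\varphi w^2\,ds.
\]
As $f(t)/t\to+\infty$, it follows that $\int\varphi((w'')^2+w^2)\le C$, where $C$ now depends only on $k$ and $f$. This bounds $|w(s_0)|$, and then $|X(s_0)|$ by \eqref{landau}, uniformly over all entire solutions and all $s_0$. Hence $\mathcal K$ is bounded and closed.

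If $R^+=+\infty$, then the limit points of $X$ at $+\infty$ belong to $\mathcal K$ and have energy $E$. So $|E|$ is at most the maximum of the absolute value of the energy on $\mathcal K$.

Let $\Omega_n$ be the compact set of initial data with $|X|\le n$ on $[0,+\infty)$. The vector field of \eqref{eq} is divergence free, so the time one map $S$ preserves Lebesgue measure. Since $S(\Omega_n)\subset\Omega_n$, the set $\bigcap_jS^j(\Omega_n)\subset\mathcal K$ has full measure in $\Omega_n$. Thus almost every datum with $R^+=+\infty$ lies in $\mathcal K$. The same arguments apply on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thGP}]
Let $\rho=\sqrt{f'(0)}$ and $\mathcal H=w'w''-ww'''-kww'$, so that
\[
\mathcal H'=(w'')^2-k(w')^2+wf(w).
\]
Theorem \ref{thdata} i) applies for all $k\le2\rho$, and for $k\le0$ it already gives the result.

\medbreak\noindent\textsc{Case 1: $0<k\le\rho$.}
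The identity behind the Hardy-Littlewood inequality on the half-line \cite[Theorem 259]{HLP} gives
\[
\Big(\mathcal H+\sqrt k\,\big(w'+\sqrt k\,w\big)^2\Big)'=\big(w''+\sqrt k\,w'+kw\big)^2+wf(w)-k^2w^2\ge0.
\]
If $R^+=+\infty$, then $X\to0$, and so $\mathcal H(0)\le0$. Thus \eqref{GP} implies $R^+<+\infty$.

\medbreak
In the remaining cases we find a solution with $R^+=+\infty$ and $\mathcal H>0$ at some point. A translate of it satisfies \eqref{GP}.

\medbreak\noindent\textsc{Case 2: $\rho<k\le2\rho$.}
The solution $w_n$ with data $(0,0,1/n,0)$ blows up on the left, by Theorem \ref{thdata} i). Let $s_n<0$ be the largest negative point where its vector $X$ has norm $1$. Since the origin is an equilibrium, $s_n\to-\infty$. A subsequence of $w_n(s_n+\cdot)$ converges to a nontrivial solution $w$ that is bounded on $[0,+\infty)$. For this solution $X\to0$.

Choose $t_n\to+\infty$ with $|X(t_n)|=\max_{[t_n,+\infty)}|X|$. A subsequence of $w(t_n+\cdot)/|X(t_n)|$ converges in $C^3_{\rm loc}[0,+\infty)$ to a nontrivial bounded solution $V$ of $V''''+kV''+\rho^2V=0$. With $\alpha=\frac12\sqrt{2\rho-k}$, the characteristic polynomial is
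\[
(\lambda^2+2\alpha\lambda+\rho)(\lambda^2-2\alpha\lambda+\rho).
\]
Hence $V''+2\alpha V'+\rho V=0$, and
\[
V'V''-VV'''-kVV'=-2\big(\alpha(V')^2+\rho VV'+\alpha\rho V^2\big).
\]
The quadratic form in brackets is indefinite, because $\rho^2-4\alpha^2\rho=\rho(k-\rho)>0$. As $\alpha^2<\rho$, the function $V$ oscillates and $V'/V$ takes every real value. So the left hand side is positive at some $s$, and $\mathcal H(t_n+s)>0$ for some large $n$.

\medbreak\noindent\textsc{Case 3: $k>2\rho$.}
Let $w$ be the periodic solution given by Theorem C. Then $\mathcal H=((w')^2-ww''-\frac k2w^2)'$ has mean zero, so it suffices to show that $\mathcal H\not\equiv0$. Since $f(w)$ has mean zero, $w$ vanishes at some $z$. If $\mathcal H\equiv0$, then $w'w''=0$ and $(w'')^2=k(w')^2$ at $z$. Hence $w'(z)=w''(z)=0$ and $w'''(z)\ne0$. But then $\mathcal H(z+s)=\frac13w'''(z)^2s^3+o(s^3)$, a contradiction.
\end{proof}

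\end{document}
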